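# The mKdV equation in the quarter plane without spectral assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenells constructed quarter-plane solutions of the mKdV equation from a Riemann–Hilbert (RH) problem. He assumed decay of the data, the global relation, and either a vanishing lemma (defocusing case) or the absence of zeros of two spectral functions (focusing case). We prove the vanishing lemma and remove the assumption on zeros. We also show that the global relation always has exactly one solution for the unknown boundary value. The result is a global existence, uniqueness and RH representation theorem for initial data in $H^2_{\rm loc}$ and boundary data in $H^1_{\rm loc}$. In the focusing case the only condition at infinity is finite mass. In the defocusing case there is no condition at infinity, on either the data or the solution.

## 1. Previous results

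We consider real solutions of
$$u_t+6\lambda u^2u_x-u_{xxx}=0,\qquad x\ge0,\ t\ge0, \tag{1}$$
$$u(x,0)=u_0(x),\qquad u(0,t)=g_0(t),\qquad u_x(0,t)=g_1(t). \tag{2}$$
Here $\lambda=1$ is the defocusing case and $\lambda=-1$ the focusing case. Fokas's unified transform [7], applied to (1) in [3], also requires the value $g_2=u_{xx}(0,\cdot)$.

The sharpest existence theorem in this framework that I know is due to Lenells [13, Theorem 5.1]. (I use the arXiv numbering.) Let $a,b$ be his spectral functions of $u_0$, let $A,B$ be those of $(g_0,g_1,g_2)$, and put $d(k)=a(k)A(-k)-\lambda b(k)B(-k)$. His hypotheses are:

- **(H1)** $u_0\in C^5$, $g_0\in C^3$ and $g_1,g_2\in C^2$. All derivatives up to these orders are integrable with weight $1+x$ or $1+t$.
- **(H2)** The global relation $Ab-Ba=0$ holds in the closure of $D_1=\{\operatorname{Im}k<0<\operatorname{Im}k^3\}$.
- **(H3)** If $\lambda=-1$, then $a$ and $d$ have no zeros. If $\lambda=1$, the homogeneous RH problem has only the zero solution for every $(x,t)$.

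He concludes that his RH problem is uniquely solvable and yields a solution, $C^3$ in $x$ and $C^1$ in $t$, with values $u_0,g_0,g_1,g_2$. He notes that zeros of $d$ and finitely many simple zeros of $a$ can be allowed. Whether (H3) holds for $\lambda=1$ is left open in [13, Remark 5.4], and it is assumed again in [14].

Other related work is as follows.

- For the opposite sign of dispersion, [4] characterizes the scattering data and [8] gives formulas for the unknown boundary values.
- For KdV with two boundary conditions and Sobolev data, well-posedness is known locally [10] and globally [6]. See [1] for focusing mKdV on this half-line.
- The evolution of the Weyl function is known under boundedness assumptions on the solution [16, 18, 19].
- On the whole line, unbounded mKdV solutions have been constructed in classes with growth at most $|x|^{1/2}$ [9, 12].

I know of no earlier result that proves the vanishing lemma, solves the global relation for (1) uniquely for all time, or allows arbitrary growth in (1)–(2).

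## 2. New results

Put $z=2ik$, $\sigma_3=\operatorname{diag}(1,-1)$, $\Sigma=\begin{pmatrix}0&1\\ \lambda&0\end{pmatrix}$ and
$$P(z)=z^2u+zu_x+u_{xx}-2\lambda u^3 .$$
The Lax pair of [13] becomes $\psi_x=\mathcal X\psi$, $\psi_t=\mathcal T\psi$, where
$$\mathcal X=\tfrac z2\sigma_3+u\Sigma,\qquad 
\mathcal T=\begin{pmatrix}\frac{z^3}2-\lambda zu^2&P(z)\\ \lambda P(-z)&-\frac{z^3}2+\lambda zu^2\end{pmatrix}.$$
Equation (1) says that $\mathcal X_t=\mathcal T_x+[\mathcal T,\mathcal X]$. Both matrices have the symmetry
$$F(-z)=\Sigma F(z)\Sigma^{-1}. \tag{3}$$
Let $Y$ solve $Y_x=\mathcal XY$ with $Y|_{x=0}=I$. Let $\Phi(t,z)$ solve $\Phi_t=\mathcal T\Phi$ with $\Phi(0,z)=I$, where $(u,u_x,u_{xx})$ is replaced by $(g_0,g_1,g_2)$. Both have determinant one and satisfy (3).

**Strong solutions.** A strong solution on $[0,T]$ is a real function that satisfies (1) a.e. and, for every $L<\infty$,
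$$u\in L^\infty(0,T;H^2(0,L))\cap L^2(0,T;H^3(0,L)),\qquad u_t\in L^2((0,L)\times(0,T)).$$
If $\lambda=-1$, we also require $u\in L^\infty(0,T;L^2(0,\infty))$. By interpolation $u$ and $u_x$ are continuous, so (2) makes sense. Also $u_{xx}(x,\cdot)\in L^2(0,T)$ for each $x$.

**The global relation.** The Weyl function of $u_0$ is
$$m_0(z)=\lim_{L\to\infty}Y_{12}(L,z)/Y_{11}(L,z).$$
It exists in a right half-plane (Lemma 2), and it equals $-b/a$ under (H1). For $g_2\in L^1(0,T)$ put
$$(B_T,A_T)^{\top}=e^{-z^3T/2}\Phi(T,z)^{-1}e_2 .$$
We use the finite-time global relation in the following weak form:
$$B_T(z)+m_0(z)A_T(z)=O(e^{-z^3T})\quad\text{as } z\to+\infty,\ z\in\mathbb R. \tag{GR}$$

**The RH problem.** Fix $T,\beta>0$ and a large $R>2\beta$. Define a piecewise analytic matrix $\Xi$ of determinant one as follows. For $|z|<R$ let $\Xi=I$; this use of a large disc goes back to Zhou [21]. For $|z|>R$ and $\operatorname{Re}z>0$, let $\Xi$ have columns
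$$\xi=\begin{cases}e_1,&|\arg z|<\pi/6,\\ e^{z^3T/2}\Phi(T,z)^{-1}e_1,&|\arg z|>\pi/6,\end{cases}
\qquad
\eta=\begin{cases}\dfrac{(-m_0,1)^\top}{\xi_1+m_0\xi_2},&\operatorname{Re}z>\beta,\\[2mm] e_2/\xi_1,&\operatorname{Re}z<\beta.\end{cases}$$
Extend $\Xi$ by (3). The denominators tend to $1$ at infinity by Lemmas 1 and 2, and we choose $R$ so that they do not vanish for $|z|\ge R$.

The contour consists of the circle $|z|=R$ and the parts outside it of the lines $\operatorname{Re}z^3=0$ and $\operatorname{Re}z=\pm\beta$. Put $\theta=(zx+z^3t)/2$. We seek a matrix $M$, analytic off the contour and continuous up to the boundary of each component, such that
$$M_+=M_-\,e^{\theta\sigma_3}\,\Xi_-^{-1}\Xi_+\,e^{-\theta\sigma_3},\qquad M\to I\ \text{ as } z\to\infty. \tag{RH}$$

**Theorem A.** *Let $u_0\in H^2_{\rm loc}[0,\infty)$ and $g_0,g_1\in H^1_{\rm loc}[0,\infty)$ be real, with $g_0(0)=u_0(0)$ and $g_1(0)=u_0'(0)$. If $\lambda=-1$, assume also $u_0\in L^2(0,\infty)$. Let $T>0$ be arbitrary.*

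*(a) Problem (1)–(2) has exactly one strong solution $u$ on $[0,T]$. Hence it has a unique global strong solution.*

*(b) Exactly one real $g_2\in L^1(0,T)$ satisfies (GR), namely $g_2=u_{xx}(0,\cdot)$.*

*(c) Take this $g_2$. Let $\beta>0$, and if $\lambda=-1$ let $\beta>2\sup_{t\le T}\|u(t)\|_{L^2}^2$. Then (RH) has a unique solution for all $x\ge0$ and $0\le t\le T$, and*
$$u(x,t)=-\lim_{z\to+\infty}zM_{12}(x,t,z).$$

*(d) Suppose also that $u_0\in H^5_{\rm loc}$ and $g_0,g_1\in H^2_{\rm loc}$, and that $\dot g_0(0)=K(0)$ and $\dot g_1(0)=K'(0)$, where $K=u_0'''-6\lambda u_0^2u_0'$. Then $u_t$, $u_{xt}$ and $\partial_x^ju$ for $j\le4$ are continuous on the closed quarter plane.*

The supremum in (c) is bounded in terms of the data by Lemma 5.

**Theorem B.** *Assume only (H1) and (H2). Then all hypotheses of Theorem A, including those of (d), hold, and $u_{xx}(0,\cdot)=g_2$. If $\lambda=1$, the homogeneous $L^2$-RH problem of [13] has only the zero solution for all $x,t\ge0$.*

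So for $\lambda=1$, hypothesis (H3) follows from (H1) and (H2). For $\lambda=-1$, a classical solution exists and is given by (RH) whatever the zeros of $a$ and $d$ are. Theorem A goes further. It lowers the regularity, needs no decay in $t$, turns the global relation from a hypothesis into a conclusion, and adds uniqueness. I do not claim that the regularity exponents, or the $L^2$ condition for $\lambda=-1$, are optimal.

For $\lambda=1$, Theorem A allows data such as $u_0=e^{e^x}$. Uniqueness without a growth condition is a nonlinear effect. Indeed, with $\phi(t)=e^{-1/t}$, the Tychonoff series $\sum_n\phi^{(n)}(t)x^{3n+2}/(3n+2)!$ is a nonzero solution of $u_t=u_{xxx}$ with $u_0=g_0=g_1=0$.

Sections 3 and 4 prove uniqueness by spectral methods. Section 5 proves existence by energy estimates. Sections 6 and 7 treat the RH problems.

## 3. The two spectral problems

In this section $g_0,g_1\in H^1(0,T)$ and $g_2\in L^1(0,T)$. Put $q=g_2-2\lambda g_0^3$, $f=g_2-\lambda g_0^3$ and
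$$p(z)=\frac{g_0}z+\frac{g_1}{z^2},\qquad G=\begin{pmatrix}1&-p(z)\\-\lambda p(-z)&1\end{pmatrix}.$$
The matrix $\mathcal TG-\frac{z^3}2G\sigma_3$ satisfies (3), and its second column is
$$\Big(f+\frac{\lambda g_0^2g_1}{z},\ \ \frac{\lambda(g_1^2-qg_0)}z-\frac{\lambda qg_1}{z^2}\Big)^{\!\top}.$$
Therefore, for large $|z|$, the substitution $\psi=G\tilde\psi$ turns the $t$-equation into
$$\tilde\psi_t=\big(\tfrac\zeta2\sigma_3+Q\big)\tilde\psi,\qquad \zeta=z^3,\qquad Q=f\Sigma+\sum_{n\ge1}Q_n(t)z^{-n}, \tag{4}$$
where $\sum r^{-n}\|Q_n\|_{L^1}<\infty$ for some $r>0$. The $x$-equation has the same form, with $\zeta=z$, $G=I$, $f=u$ and $Q_n=0$.

**Lemma 1.** *As $|z|\to\infty$, uniformly for $s,t\in[0,T]$ and bounded $x$,*
$$\Phi(t,z)\Phi(s,z)^{-1}=e^{z^3(t-s)\sigma_3/2}+o\big(e^{|\operatorname{Re}z^3||t-s|/2}\big),$$
$$Y(x,z)=e^{zx\sigma_3/2}+o\big(e^{|\operatorname{Re}z|x/2}\big).$$

*Proof.* Divide the propagator of (4) by $e^{|\operatorname{Re}\zeta||t-s|/2}$. By Duhamel's formula and Gronwall's inequality, the quotient is bounded and Lipschitz in $Q$ on bounded subsets of $L^1$, uniformly in $\zeta,s,t$. We may therefore drop the $Q_n$ and assume $f\in C^1$. The further gauge $I-\zeta^{-1}f\sigma_3\Sigma$ then reduces $Q$ to $O(1/\zeta)$. Both gauges tend to $I$. ∎

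We use the Phragmén–Lindelöf principle in the following form.

**(PL)** If $F$ is analytic on $\operatorname{Re}z\ge\kappa$, $|F|\le C_0$ there, and $e^{Lz}F$ is bounded there, then $|F(z)|\le C_0e^{-L(\operatorname{Re}z-\kappa)}$.

The bound on $e^{Lz}F$ does not enter the conclusion. This is what will remove all growth conditions.

If $\psi$ solves the $x$-equation or the $t$-equation, then $m=-\psi_1/\psi_2$ solves, respectively,
$$m_x=zm-u+\lambda um^2, \tag{5}$$
$$m_t=\mathcal R(m):=(z^3-2\lambda zg_0^2)m-P(z)+\lambda P(-z)m^2. \tag{6}$$
Conversely, every solution of (5) or (6) arises in this way.

**Lemma 2.** *Let $u$ be real and continuous on $[0,\infty)$. Let $\kappa=0$ if $\lambda=1$. If $\lambda=-1$, assume $u\in L^2$ and let $\kappa>2\|u\|_{L^2}^2$.*

*For $\operatorname{Re}z\ge\kappa$, the solution $m_L$ of (5) with $m_L(L,z)=0$ exists on $[0,L]$ and satisfies $|m_L|<1$. For $\operatorname{Re}z>\kappa$, it converges as $L\to\infty$ to a solution $m$, analytic in $z$, with*
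$$|m|\le1,\qquad |m-m_L|(x,z)\le2e^{-(L-x)(\operatorname{Re}z-\kappa)}. \tag{7}$$
*Moreover $zm(x,z)\to u(x)$ as $z\to+\infty$. For each $\beta>\kappa$, $m(x,z)\to0$ as $z\to\infty$ in $\operatorname{Re}z\ge\beta$.*

*Proof.* If $\lambda=1$, then
$$\partial_x(1-|m_L|^2)=-2\operatorname{Re}z\,|m_L|^2+2u\operatorname{Re}m_L\,(1-|m_L|^2),$$
so $1-|m_L|^2$ stays positive as $x$ decreases from $L$. For both signs,
$$m_L(x,z)=\int_x^Le^{-z(y-x)}u(y)\big(1-\lambda m_L(y,z)^2\big)\,dy. \tag{8}$$
If $\lambda=-1$ and $|m_L|\le1$ on $[x,L]$, this gives $|m_L(x,z)|\le2\|u\|_{L^2}(2\kappa)^{-1/2}<1$. The first assertion follows by continuity.

For $L'>L$, the difference $\delta=m_{L'}-m_L$ solves $\delta_x=(z+\lambda u(m_L+m_{L'}))\delta$. Hence
$$|\delta(x,z)|\le e^{2\|u\|_{L^1(0,L)}}e^{-(L-x)\operatorname{Re}z}.$$
Since also $|\delta|\le2$, (PL) gives the convergence and (7).

For real $z\to+\infty$, (8) gives first $m_L=O(1/z)$ uniformly on $[0,L]$, and then $zm_L(x,z)\to u(x)$ for $x<L$. Next, $m_L(0,z)=Y_{12}(L,z)/Y_{11}(L,z)$ tends to zero as $z\to\infty$ in $\operatorname{Re}z\ge\kappa$, by Lemma 1. The same holds with any base point $x$ in place of $0$. Both limits pass to $m$ by (7), since $L$ is arbitrary. ∎

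The next proof adapts the Laplace-transform argument in Simon's local Borg–Marchenko theorem [20].

**Lemma 3.** *(i) Given $m_0,g_0,g_1$, at most one $g_2\in L^1(0,T)$ satisfies (GR).*

*(ii) In Lemma 2, the values $m(0,z)$ for large real $z$ determine $u$.*

*Proof.* (i) Consider Laplace transforms $\hat\rho(\zeta)=\int e^{-\zeta s}\rho(ds)$ of measures on $[0,\infty)$ with finite norm
$$\|\hat\rho\|_\gamma=\int e^{-\gamma s}|\rho|(ds).$$
They form a Banach algebra. It contains $e^{-\zeta s}$ for $s\ge0$, with norm $e^{-\gamma s}$. It also contains $z^{-1}=\zeta^{-1/3}$, the transform of $s^{-2/3}ds/\Gamma(1/3)$, with norm $\gamma^{-1/3}$. Integrals of measures below are taken setwise.

Let $\varphi(t)=e^{-\zeta T/2}\Phi(t)\Phi(T)^{-1}e_2$, so that $\varphi(0)=(B_T,A_T)^\top$. Write $e^{\zeta t/2}\varphi=G(e_2+\omega)$ and $\mathcal E(s)=\operatorname{diag}(e^{-\zeta s},1)$. By (4),
$$\omega(t)=\mathcal E(T-t)(G(T)^{-1}-I)e_2-\int_t^T\mathcal E(s-t)Q(s)e_2\,ds-\int_t^T\mathcal E(s-t)Q(s)\omega(s)\,ds.$$
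The first two terms have norm at most
$$C\gamma^{-1/3}+\sup_t\int_t^Te^{-\gamma(s-t)}|f(s)|\,ds,$$
which tends to zero as $\gamma\to\infty$. Since $\int_0^T\|Q(s)\|_\gamma ds$ stays bounded, the Volterra series converges in the algebra, and
$$\sup_t\|e^{\zeta t/2}\varphi(t)-e_2\|_\gamma\to0\qquad(\gamma\to\infty). \tag{9}$$

Suppose $g_2$ and $\tilde g_2$ both satisfy (GR), and put $\delta=g_2-\tilde g_2$. Then $\mathcal T-\tilde{\mathcal T}=\delta\Sigma$, so
$$\partial_t\det(\varphi,\tilde\varphi)=\delta\,(\varphi_2\tilde\varphi_2-\lambda\varphi_1\tilde\varphi_1).$$
The determinant vanishes at $t=T$. By (9), for large $\gamma$ we have $A_T\tilde B_T-B_T\tilde A_T=\hat\rho$, where
$$\rho=\delta\,1_{[0,T]}\,dt+\rho_1,\qquad \|\hat\rho_1\|_\gamma\le\frac12\int_0^T|\delta|e^{-\gamma t}dt. \tag{10}$$
By Lemma 1, $A_T,\tilde A_T\to1$ as $z\to+\infty$. So (GR) gives $\hat\rho(\zeta)=O(e^{-\zeta T})$ as $\zeta\to+\infty$.

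It follows that the entire function $\int_{[0,T)}e^{\zeta(T-s)}\rho(ds)$ is bounded on the positive real axis. It is of exponential type and is bounded on $\operatorname{Re}\zeta\le0$. By Phragmén–Lindelöf in the two remaining quadrants it is constant, and letting $\zeta\to-\infty$ shows that it is zero. Thus $\rho=0$ on $[0,T)$. Now (10) gives
$$\int_0^T|\delta|e^{-\gamma t}dt\le\frac12\int_0^T|\delta|e^{-\gamma t}dt,$$
so $\delta=0$.

(ii) Suppose $u$ and $\tilde u$ have the same $m(0,z)$. Put $\varphi(x)=e^{-zL/2}Y(x)Y(L)^{-1}e_2$. By (7) and Lemma 1, $\det(\varphi(0),\tilde\varphi(0))=O(e^{-zL})$. The proof of (i), with $\zeta=z$, $G=I$ and $\delta=u-\tilde u$, gives $u=\tilde u$ on $[0,L]$. Here $L$ is arbitrary. ∎

## 4. The Weyl function of a solution, and uniqueness

Let $u$ be a strong solution on $[0,T]$, and put $g_j=\partial_x^ju(0,\cdot)$. Choose one $\kappa$ for which Lemma 2 applies at all times. Let $m(x,t,z)$ be the corresponding function, and put $\Psi=Y(x,t,z)\Phi(t,z)$.

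**Proposition 4.** *For $\operatorname{Re}z>\kappa$, the function $m(0,t,z)$ solves (6). Consequently*
$$\Psi(x,t,z)(-m_0(z),1)^\top\ \text{ is a nonzero multiple of }\ (-m(x,t,z),1)^\top. \tag{11}$$

*Proof.* The map $t\mapsto u(t)\in L^1(0,L)$ is absolutely continuous, so $Y_t=Y\int_0^xY^{-1}\mathcal X_tY\,dx'$ for a.e. $t$. By (1), the integrand equals $(Y^{-1}\mathcal TY)_x$. Hence
$$Y_t(L)=\mathcal T|_{x=L}\,Y(L)-Y(L)\,\mathcal T|_{x=0}.$$
For $m_L=m_L(0,t,z)=Y_{12}(L)/Y_{11}(L)$, this gives
$$\partial_tm_L=\mathcal R(m_L)+\frac{P(z)|_{x=L}}{Y_{11}(L)^2}. \tag{12}$$
The solution $\psi=Y(x)Y(L)^{-1}e_2$ satisfies $\partial_x\psi_2=-(z/2+\lambda um_L)\psi_2$, with $\psi_2(L)=1$ and $\psi_2(0)=Y_{11}(L)$. Therefore
$$|Y_{11}(L)|^{-2}\le e^{2\|u(t)\|_{L^1(0,L)}}e^{-L\operatorname{Re}z}. \tag{13}$$

Fix $t$ and $\kappa'>\kappa$. On $\operatorname{Re}z\ge\kappa'$ consider the analytic function
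$$F(z)=(1+z)^{-3}\Big(m(0,t,z)-m_0(z)-\int_0^t\mathcal R(m(0,s,z))\,ds\Big).$$
Since $|m|\le1$, we have $|F|\le C_0$, with $C_0$ independent of $L$. By (7), (12) and (13), $e^{Lz}F$ is bounded for every $L$. So (PL) gives $|F|\le C_0e^{-L(\operatorname{Re}z-\kappa')}$ for every $L$, and $F=0$.

This proves (6). Together with (5), it gives (11). ∎

**Necessity of (GR).** Let $g_0,g_1\in H^1(0,T)$. By (11),
$$\psi(t):=\Phi(t)(-m_0,1)^\top=\psi_2(t)\,(-m(0,t,z),1)^\top.$$
Wronskians of solutions are constant. Thus $\det(\Phi e_1,\psi)=1$ and $\det(\varphi,\psi)=B_T+m_0A_T$, with $\varphi$ as in Lemma 3. Evaluating both at $t=T$ gives
$$B_T+m_0A_T=\frac{e^{-z^3T/2}\,m(0,T,z)}{\Phi_{11}(T,z)+m(0,T,z)\Phi_{21}(T,z)}.$$
By Lemma 1 and $|m|\le1$, the right side is $O(e^{-z^3T})$ as $z\to+\infty$. So $u_{xx}(0,\cdot)$ satisfies (GR).

**Uniqueness.** Take two strong solutions with the same data (2). Both traces $u_{xx}(0,\cdot)$ satisfy (GR), so they agree by Lemma 3(i). The solutions then have the same $\Phi$, and hence the same $m(0,t,z)$ by (11). They coincide by Lemma 3(ii).

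This proves uniqueness in Theorem A(a). Part (b) follows as soon as a solution exists.

## 5. Existence and regularity

We solve (1)–(2) on $[0,N]$ with the extra condition $u(N,t)=0$, and let $N\to\infty$. We use Kato's weighted identity [11]: if $v_t=v_{xxx}+f$, then
$$\frac d{dt}\int wv^2=3\int w'v_x^2-\int w'''v^2+2\int wvf+\big[2wvv_{xx}-wv_x^2-2w'vv_x+w''v^2\big]_0^N. \tag{14}$$
Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ near $0$ and $\chi=0$ on $[1,\infty)$.

In Lemmas 5 and 6, $u$ is a smooth solution on $[0,N]\times[0,T')$ with $T'\le T$ and $u(N,t)=0$. We assume $\|g_0\|_{H^1(0,T)}+\|g_1\|_{H^1(0,T)}\le\Lambda$, and extend $u_0$ by zero.

### 5.1 The mass estimate

**Lemma 5.** *For $1\le L\le N$,*
$$\sup_t\int_0^Lu^2+\int_0^{T'}\!\!\int_0^Lu_x^2\le C.$$
*If $\lambda=1$, then $C$ depends only on $L,T,\Lambda$ and a bound for $\|u_0\|_{L^2(0,L+1)}$.*

*If $\lambda=-1$ and $\|u_0\|_{L^2}\le\Lambda$, then $C=C(L,T,\Lambda)$, provided $N\ge N_0(T,\Lambda)$. In this case also $\sup_t\|u(t)\|^2_{L^2(0,N)}\le N_0$.*

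*Proof.* Let $1\le\ell\le N$, $U=g_0(t)\chi(x/\ell)$ and $v=u-U$. Then $v(0)=v(N)=0$ and $v_x(0)=g_1$. Identity (14) applies with $f=U_{xxx}-U_t-2\lambda(u^3)_x$. Integration by parts gives
$$-4\int wv(u^3)_x=\int\Big[3w'v^4+(8w'U-4wU_x)v^3+(6w'U^2-12wUU_x)v^2-12wU^2U_xv\Big].$$
We have $|U|\le C$ and $|U_x|+|U_{xxx}|\le C/\ell$. For $w\ge0$ with $w'\le0$, we obtain
$$\begin{aligned}\frac d{dt}\int wv^2+3\int|w'|(v_x^2+\lambda v^4)\le{}& w(0)g_1^2+\int|w'''|v^2+2|\dot g_0|\int_0^\ell w|v|\\&+C\int_0^\ell\Big(|w'|+\frac w\ell\Big)(1+|v|^3),\end{aligned} \tag{15}$$
where $C=C(T,\Lambda)$.

*Defocusing case.* We absorb the right side into the quartic term, as Brezis does for elliptic equations [5]. Take $\ell=1$ and $w=(L+1-x)_+^5$. On the support of $w$ we have $|w'''|v^2\le|w'|v^4+180$, and on $[0,1]$ we have $|w'|\ge5$. By Young's inequality, the right side of (15) is at most
$$2\int|w'|v^4+C_L(1+\dot g_0^2).$$
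Integration in $t$ gives the claim.

*Focusing case.* Here we let the scale $\ell$ grow with the mass. Take $w=1+\ell^{-1}e^{-x/\ell}$, and put
$$y=\ell^{-1}\int wv^2,\qquad \mathcal D=\int|w'|v_x^2 .$$
Then $\|v\|_{L^2}^2\le\ell y$. Since $v(0)=0$ and $|w'|\le\ell^{-2}$ is decreasing,
$$\sup_x|w'|v^2\le2\int|w'||vv_x|\le2\ell^{-1}\|v\|_{L^2}\mathcal D^{1/2}.$$
Hence $\int|w'|v^4\le2(\ell y^3\mathcal D)^{1/2}$. On $[0,\ell]$ we have $\ell^{-1}|v|^3\le e|w'|v^4+v^2$. Also $|\dot g_0|\int_0^\ell|v|\le\ell(\dot g_0^2+y)$. So (15) yields
$$\dot y+\ell^{-1}\mathcal D\le C(1+\dot g_0^2+y^3), \tag{16}$$
with $C$ independent of $\ell$ and $N$.

Suppose $\|u(t_1)\|_{L^2}^2\le\ell$. Then $y(t_1)\le C_1(T,\Lambda)$. Put $C_2=C_1+C\Lambda^2+1$, and choose $t_0>0$ with $Ct_0(1+C_2^3)<1$. By (16), $y\le C_2$ up to time $t_1+t_0$. Thus $\|u(t)\|_{L^2}^2\le C_3\ell$ up to that time, where $t_0$ and $C_3\ge1$ depend only on $T$ and $\Lambda$.

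Apply this on consecutive time intervals with $\ell_j=C_3^j(1+\Lambda^2)$, $0\le j\le T/t_0$. This is allowed if
$$N\ge N_0:=C_3^{1+T/t_0}(1+\Lambda^2),$$
and it gives the mass bound. Integrating (16) on each interval bounds $\iint_{x\le L}u_x^2$. ∎

### 5.2 Higher estimates

**Lemma 6.** *Fix $L$. For $N$ large, $u$ is bounded in $L^\infty_tH^2(0,L)\cap L^2_tH^3(0,L)$, and $u_t$ is bounded in $L^2_tL^2(0,L)$. The bounds are uniform in $N$ and for data in bounded subsets of $H^2_{\rm loc}\times H^1\times H^1$, with $\|u_0\|_{L^2}$ also bounded if $\lambda=-1$.*

*If the data are moreover bounded in $H^5_{\rm loc}\times H^2\times H^2$, the same bounds hold with $u_t$ in place of $u$.*

*Proof.* Let $L\ge1$ and $s=L-x$. Integrals and norms are over $(0,L)$, and $\|\cdot\|$ is the $L^2$ norm. Since $L$ is arbitrary, bounds weighted by powers of $s$ suffice.

*Step 1: a linear estimate.* Suppose $\phi_t=\phi_{xxx}+F_x$. Put $E=\int s^5\phi_{xx}^2$ and $\mathcal D=\int s^4\phi_{xxx}^2$. We claim that
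$$\dot E+\mathcal D\le C_L\Big(\|s^3F_{xx}\|^2+\|\phi_x\|^2+\big(\phi_t^2+\phi_{xt}^2+F_x^2\big)\big|_{x=0}\Big). \tag{17}$$
Apply (14) on $[0,L]$ with $v=\phi_{xx}$ and $w=s^5$, and integrate the forcing term by parts once. At $x=0$, use $\phi_{xxxx}+F_{xx}=\phi_{xt}$ and $\phi_{xxx}=\phi_t-F_x$. This gives
$$\begin{aligned}\dot E+15\mathcal D\le{}&60\|s\phi_{xx}\|^2+2\big(\mathcal D^{1/2}+5\|s\phi_{xx}\|\big)\|s^3F_{xx}\|\\&+C_L\big(\phi_{xx}^2+\phi_t^2+\phi_{xt}^2+F_x^2\big)\big|_{x=0}.\end{aligned}$$
Interpolation on $(0,L/2)$ gives $\phi_x(0)^2+\phi_{xx}(0)^2\le\epsilon\mathcal D+C_{\epsilon,L}\|\phi_x\|^2$. An integration by parts gives
$$\|s\phi_{xx}\|^2\le2L^2|\phi_x(0)\phi_{xx}(0)|+2\|\phi_x\|\mathcal D^{1/2}+4\|\phi_x\|^2.$$
Young's inequality now yields (17).

*Step 2: $\phi=u$ and $F=-2\lambda u^3$.* From $u_x=g_1+\int_0^xu_{xx}$ and Cauchy–Schwarz, $s^2|u_x|\le C(1+E)^{1/2}$. For $I_4=\int s^6u_x^4$ we have
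$$I_4=-L^6g_0g_1^3+6\int s^5uu_x^3-3\int s^6uu_x^2u_{xx}\le C+C\|u\|_\infty I_4^{1/2}(1+E)^{1/2}.$$
Hence $I_4\le C+C\|u\|_\infty^2(1+E)$, and
$$\|s^3F_{xx}\|^2\le C\|u\|_\infty^4E+C\|u\|_\infty^2I_4\le C(1+\|u\|_\infty^4)(1+E).$$
By Lemma 5, both $\|u_x\|^2$ and $\|u\|_\infty^4\le C\|u\|^2\|u\|_{H^1}^2$ are bounded in $L^1_t$. So are the boundary terms in (17), which equal $\dot g_0^2+\dot g_1^2+36g_0^4g_1^2$. Gronwall's inequality bounds $\sup_t E$ and $\int\mathcal D\,dt$. The equation then bounds $u_t$.

*Step 3: $\phi=u_t$ and $F=-6\lambda u^2\phi$.* Here $\phi(\cdot,0)=K$ is bounded in $H^2_{\rm loc}$. By Step 2, the quantities $\|u\|_\infty$, $\|u_x\|_\infty$, $\|u_{xx}\|$ and $\int\|\phi\|^2dt$ are bounded.

Apply (14) to $v=\phi-\dot g_0\chi$ with $w=s^5$, using $\int wvF_x=-\int(wv)_xF$ and $|F|\le C|\phi|$. We get
$$\frac d{dt}\int s^5v^2+\int s^4v_x^2\le C(1+\|\phi\|^2+\ddot g_0^2).$$
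So $\phi$ is bounded in $L^\infty_tL^2\cap L^2_tH^1$ on every bounded interval. Next,
$$|F_{xx}|\le C\big(|\phi_{xx}|+|\phi_x|+(1+|u_{xx}|)|\phi|\big),$$
so $\|s^3F_{xx}\|^2\le C(E+\|\phi\|_{H^1}^2)$. The boundary terms in (17) are at most $\ddot g_0^2+\ddot g_1^2+C$. Gronwall's inequality and the equation for $\phi$ complete the proof. ∎

### 5.3 Smooth solutions on a bounded interval

Let $u_0$ be smooth and vanish near $N$. Equation (1) determines formally all derivatives $\partial_t^ju(x,0)$. Call smooth $g_0,g_1$ *fully compatible* if their Taylor series at $t=0$ agree with those obtained from this formal solution.

**Lemma 7.** *For fully compatible data and $N\ge1$, with $N\ge N_0$ if $\lambda=-1$, there is a smooth solution on $[0,N]\times[0,T]$ with $u(N,t)=0$.*

*Proof.* The linear theory is as in Rosier [17]. Let $\mathcal A=\partial_x^3$ on $L^2(0,N)$, with domain
$$\{v\in H^3: v(0)=v'(0)=v(N)=0\}.$$
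It is invertible, and $\langle\mathcal Av,v\rangle=-\frac12v'(N)^2$. So it generates a contraction semigroup. Put
$$\mathcal Y=C_tL^2\cap L^2_tH^1,\qquad \mathcal Z=L^4_tL^\infty\cap L^2_tH^1.$$
By (14) with $w=N+1-x$, density and interpolation, mild solutions of $v_t=\mathcal Av+f$ satisfy
$$\|v\|_{\mathcal Z}\le C\|v\|_{\mathcal Y}\le C'\big(\|v(0)\|_{L^2}+\|f\|_{L^1_tL^2}\big).$$
The constants are uniform for time intervals of bounded length. By Hölder's inequality,
$$\|(v_1v_2v_3)_x\|_{L^1_tL^2}\le3\prod_i\|v_i\|_{\mathcal Z}.$$

By Borel's lemma there is a smooth $W$ on $[0,N]\times\mathbb R$ that has the formal Taylor series at $t=0$ and satisfies the three boundary conditions for $t\ge0$. The error $f=W_{xxx}-W_t-2\lambda(W^3)_x$ vanishes to infinite order at $t=0$. Replace it by zero for $t<0$, and solve
$$v_t=\mathcal Av-2\lambda\big((v+W)^3-W^3\big)_x+f,\qquad v(-1)=0. \tag{18}$$
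The $\mathcal Z$ norm of a fixed function is small on short time intervals. So contraction in $\mathcal Z$ gives a unique maximal mild solution. It vanishes for $t\le0$, and it can be continued as long as its $\mathcal Z$ norm is finite.

To prove smoothness we use Angenent's parameter trick [2]. Work on a compact interval $[-1,T']$ of existence, and replace $W,f$ by their time translates by $\varepsilon$. The integral form of (18) becomes $\mathcal G(v,\varepsilon)=0$, where $\mathcal G:\mathcal Y\times\mathbb R\to\mathcal Y$ is smooth. The derivative $\partial_v\mathcal G$ at our solution is invertible: solve the linearized equation successively on subintervals where $\|v+W\|_{\mathcal Z}$ is small.

For small $\varepsilon$, the translate $v(\cdot+\varepsilon)$ solves $\mathcal G=0$ and depends continuously on $\varepsilon$. By the implicit function theorem it depends smoothly on $\varepsilon$ in $\mathcal Y$. Thus $v\in C^\infty_tH^1$. The equation then shows that $v(t)$ lies in the domain of $\mathcal A$ and, by induction, that $v$ is smooth.

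For $t\ge0$, the function $u=v+W$ is a smooth solution. Lemma 5 with $L=N$ bounds its $\mathcal Z$ norm up to time $T$, so it exists beyond $T$. ∎

### 5.4 Proof of Theorem A(a), (b) and (d)

Choose $N_n\to\infty$ and smooth $u_0^n$ with compact support in $[0,N_n)$ such that $u_0^n\to u_0$ in $H^2_{\rm loc}$, and also in $L^2$ if $\lambda=-1$.

Next choose fully compatible $g_i^n\to g_i$ in $H^1(0,T)$. This is possible because the required values $g_i^n(0)$ converge to $g_i(0)$. A derivative of order $j\ge1$ at $t=0$ is adjusted by adding a multiple of $t^j\chi(t/\epsilon_j)$, which tends to zero in $H^j$ as $\epsilon_j\to0$. These corrections are summed as in Borel's lemma.

Let $u^n$ be the solutions from Lemma 7. By Lemma 6 and the Arzelà–Ascoli theorem, a subsequence converges in $C([0,T];C^1[0,L])$ for every $L$. The limit solves (1)–(2) and inherits the bounds of Lemmas 5 and 6. It is therefore a strong solution. With Section 4, this proves (a) and (b).

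Under the hypotheses of (d), the required first derivatives $\dot g^n_i(0)$ also converge if $u_0^n\to u_0$ in $H^5_{\rm loc}$. So we can approximate in $H^5_{\rm loc}\times H^2\times H^2$. Lemma 6 gives $u_t\in L^\infty_tH^2(0,L)$ and $u_{tt}\in L^2_tL^2(0,L)$. Hence $u_t\in C([0,T];C^1[0,L])$. Using $u_{xxx}=u_t+6\lambda u^2u_x$ twice gives $u\in C([0,T];C^4[0,L])$. ∎

## 6. Proof of Theorem A(c)

Choose $\kappa<\beta$ as in Section 4, and put
$$M=\Psi\,\Xi\,e^{-\theta\sigma_3}.$$
Since $\Psi$ is entire, $M$ has the required analyticity and jumps. It has determinant one and satisfies (3). It remains to check that $M\to I$ in $\operatorname{Re}z\ge0$.

The first column is
$$\mu=\big(e^{-zx/2}Y\big)\big(e^{-z^3t/2}\Phi(t)\xi\big).$$
By Lemma 1, the second factor tends to $e_1$. Here we take $s=0$ where $\operatorname{Re}z^3\ge0$, and $s=T$ where $\operatorname{Re}z^3\le0$. The first factor is $\operatorname{diag}(1,e^{-zx})+o(1)$. So $\mu\to e_1$.

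For $\operatorname{Re}z\ge\beta$, (11) and $\det M=1$ show that the second column is
$$\frac{(-m(x,t,z),1)^\top}{\mu_1+m(x,t,z)\mu_2}.$$
By Lemma 2 it tends to $e_2$, and $-zM_{12}\to u(x,t)$ as $z\to+\infty$.

For $0\le\operatorname{Re}z\le\beta$ and $|z|\ge R$ we have $\operatorname{Re}z^3\le0$. The second column is then
$$\xi_1^{-1}\big(e^{zx/2}Y\big)\big(e^{z^3t/2}\Phi(t)e_2\big).$$
It tends to $e_2$ by Lemma 1, because $\operatorname{Re}z$ is bounded.

Thus $M$ solves (RH). If $\tilde M$ is another solution, then $\tilde MM^{-1}$ has no jumps, is bounded, and tends to $I$. By the theorems of Morera and Liouville it equals $I$. ∎

## 7. Proof of Theorem B

We regard the spectral functions as functions of $z$, and write $F^*(z)=F(-z)$. Since the data are real, this is $\overline{F(\bar k)}$ in the notation of [13]. The sectors of [13] are
$$D_1=\{|\arg z|<\pi/6\},\qquad D_2=\{\pi/6<|\arg z|<\pi/2\},\qquad D_3=-D_2,\qquad D_4=-D_1.$$

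We use the following facts, valid under (H1) by [13, Theorems 3.1, 3.2, 4.1 and 4.2].

- For $\operatorname{Re}z\ge0$, the $x$-equation with potential $u_0$ has a solution $e^{-zx/2}\nu(x,z)$ with $\nu(0,z)=(b,a)^\top$.
- For $\operatorname{Re}z^3\ge0$, the $t$-equation has a solution $e^{-z^3t/2}\tau(t,z)$ with $\tau(0,z)=(B,A)^\top$.
- Both $\nu$ and $\tau$ are continuous in $z$ and analytic in the interior of their domains. They tend to $e_2$ as $x\to\infty$, respectively $t\to\infty$. They also tend to $e_2$ as $z\to\infty$, uniformly in $x$, respectively $t$.

**Step 1: (H2) implies (GR).** For large real $z$, the quotient $-\nu_1/\nu_2$ solves (5) and has modulus at most one. Its difference from $m_L$ at $x=0$ is at most $e^{2\|u_0\|_{L^1}-zL}$, as in Lemma 2. Hence $b+m_0a=0$ for large real $z$, and therefore wherever $m_0$ is defined. By (H2), $m_0=-B/A$ for large real $z$. Constancy of the Wronskian gives, for every $T$,
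$$B_TA-A_TB=-e^{-z^3T}\tau_1(T,z).$$
Since $A\to1$, (GR) follows.

**Step 2: compatibility.** Define
$$m_1=u_0,\qquad m_2=u_0',\qquad m_3=u_0''-\lambda u_0^3,\qquad m_4=K+\lambda u_0^2u_0',$$
$$m_5=K'+\lambda u_0(u_0')^2-\lambda u_0^2u_0''+2u_0^5 .$$
Define $n_1,\dots,n_5$ by replacing $(u_0,u_0',u_0'',K,K')$ with $(g_0,g_1,g_2,\dot g_0,\dot g_1)$. All ten functions are $C^1$.

Substitution shows that $\sum_{j=1}^5 m_jz^{-j}$ satisfies (5) up to $O(z^{-5})$, and that $\sum_{j=1}^5 n_jz^{-j}$ satisfies (6) up to $O(z^{-3})$, uniformly on $[0,1]$. Subtract these sums from the bounded exact solutions $m$ and $-\tau_1/\tau_2$. The differences satisfy, respectively,
$$\delta_x=(z+O(1))\delta+O(z^{-5}),\qquad \delta_t=(z^3+O(z^2))\delta+O(z^{-3}).$$
Integrating from $1$ back to $0$ gives $\delta(0)=O(z^{-6})$ as $z\to+\infty$ in both cases. Since $m_0=-B/A$, we conclude that $m_j(0)=n_j(0)$ for $1\le j\le5$. Equivalently,
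$$(g_0,g_1,g_2,\dot g_0,\dot g_1)(0)=(u_0,u_0',u_0'',K,K')(0).$$
Also $u_0\in L^1\cap L^\infty\subset L^2$. So Theorem A applies, including (d). By Step 1 and Theorem A(b), $u_{xx}(0,\cdot)=g_2$.

**Step 3: the vanishing lemma.** Let $\lambda=1$, and put $\psi=\Psi(x,t,z)(b,a)^\top\ne0$. By (11), (7) and continuity in $z$,
$$|\psi_1|\le|\psi_2|\qquad\text{for } \operatorname{Re}z\ge0,\ x\ge0,\ t\ge0. \tag{19}$$
In particular $a\neq0$.

We now redefine $\xi$ and $\Xi$ to match [13]. Let $\xi=e_1$ on $\bar D_1$ and $\xi=(A^*,B^*)^\top$ on $\bar D_2$. Put $\Delta=\det(\xi,(b,a)^\top)$. Thus $\Delta=a$ on $\bar D_1$ and $\Delta=d$ on $\bar D_2$. On $\bar D_2$, (3) gives
$$e^{-z^3t/2}\Phi(t,z)\xi=\Sigma\,\tau(t,-z), \tag{20}$$
which tends to $e_1$ as $t\to\infty$. If $d(z)=0$, then $\psi|_{x=0}$ is a multiple of (20), contradicting (19) for large $t$. So $\Delta$ has no zeros.

Define $\Xi=\big(\xi/\Delta,\ (b,a)^\top\big)$ on $D_1\cup D_2$, extend it by (3), and let $\Xi_j$ be its restriction to $D_j$. The functions $h$ and $r$ of [13] are
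$$h=-\frac{B^*}{ad},\qquad r=\frac{A^*b^*-B^*a^*}{d}.$$
Using $aa^*-bb^*=1$ on $i\mathbb R$, we find on the common boundaries
$$\Xi_2^{-1}\Xi_1=\begin{pmatrix}1&0\\h&1\end{pmatrix},\quad
\Xi_2^{-1}\Xi_3=\begin{pmatrix}1&-r^*\\r&1-rr^*\end{pmatrix},\quad
\Xi_4^{-1}\Xi_3=\begin{pmatrix}1&-h^*\\0&1\end{pmatrix}.$$
Since $2\theta=2ikx-8ik^3t$, the matrix $M=\Psi\Xi e^{-\theta\sigma_3}$ has exactly the jump matrix $J$ of [13, Theorem 5.1]. It has determinant one and is continuous on each closed sector.

We check that $M$ is bounded. By (3) it suffices to consider $\operatorname{Re}z\ge0$. The first column $\mu$ tends to $e_1$ at infinity, by Lemma 1, (20) and $\Delta\to1$. For the second column, $\det M=1$ and (19) give, for large $|z|$,
$$|M_{12}|\le|M_{22}|\le(|\mu_1|-|\mu_2|)^{-1}.$$
So $M$ and $M^{-1}$ are bounded.

Finally, let $M_0$ solve the homogeneous problem in the Smirnov class $\dot E^2$ used in [13]. Then $M_0M^{-1}$ belongs to $\dot E^2$ and has no jump. Every function in $\dot E^2$ is the Cauchy integral of its jump [15]. Hence $M_0=0$. ∎
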